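\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb E}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Sharp weighted volume estimates]{Sharp weighted volume estimates for Bakry--\'Emery manifolds and shrinkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Bishop's volume bound to complete manifolds with
$\Ric+\nabla^2f\ge (n-1)g$, with no assumption on $f$. In all sufficiently
high dimensions, $(\int e^{-f})^2\le \Vol(S^n)\int e^{-2f}$, and equality
characterizes the round sphere. In every dimension $n\ge3$, we show that the
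Gaussian density of a gradient shrinking Ricci soliton exceeds that of the
sphere by at most $C(1-2\bar R/n)$, where $\bar R$ is the mean scalar
curvature and $C$ is absolute. It follows that in high dimensions the sphere is
the only shrinker maximizing the R\'enyi entropy of any order
$\alpha\ge 1+C/n$. The size $1/n$ of this threshold is optimal.
\end{abstract}
\maketitle

\section{Introduction}

In this paper, we ask how large the weighted volume of a manifold can be when
its Bakry--\'Emery Ricci tensor has a positive lower bound. The main examples
are gradient shrinking Ricci solitons.

Let $(M,g)$ be a complete connected Riemannian manifold of dimension $n\ge2$,
and let $f$ be a smooth function on $M$. Write
$$\Ric_f=\Ric+\nabla^2f,\qquad V_f(\Omega)=\int_\Omega e^{-f}dv .$$
If $\Ric_f\ge(n-1)g$, then $V_f(M)$ is finite (\cite{Mo}, \cite{WW}), although
$M$ need not be compact. Let $\sigma_n$ be the volume of the unit $n$-sphere
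and $\sigma_n(r)$ the volume of its geodesic ball of radius $r$. Our first
result is the following

\begin{theorem}\label{A} (Thm.~\ref{A2}) Suppose that $\Ric_f\ge(n-1)g$.
\begin{enumerate}
\item[(i)] For every $n\ge2$ we have $V_f(M)^2\le2\sigma_n\int_Me^{-2f}dv$, and
$$\int_MV_f(B_r(x))\,e^{-f(x)}dv(x)\le\sigma_n(r)\int_Me^{-2f}dv,
\qquad 0<r\le\frac\pi2 .$$
\item[(ii)] There is an absolute constant $n_0$ such that, for $n\ge n_0$,
\begin{equation}\label{main}
\Big(\int_Me^{-f}dv\Big)^2\le\sigma_n\int_Me^{-2f}dv .
\end{equation}
Equality holds if and only if $M$ is the unit sphere and $f$ is constant.
\end{enumerate}
\end{theorem}

Since $e^{-2f}\le e^{-f}$ when $f\ge0$, we obtain

\begin{corollary}\label{cor}
If $n\ge n_0$, $\Ric_f\ge(n-1)g$ and $f\ge0$, then $V_f(M)\le\sigma_n$.
Equality holds if and only if $M$ is the unit sphere and $f=0$.
\end{corollary}

For constant $f$, inequality (\ref{main}) is Bishop's theorem. The comparison
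theorems of Wei and Wylie \cite{WW} assume a bound on $f$ or on its radial
derivative, and their model space depends on that bound. Wylie and Yeroshkin
\cite{WY} proved a sharp comparison for the measure $e^{-\frac{n+1}{n-1}f}dv$,
which is smaller than $e^{-f}dv$ when $f\ge0$. In Theorem \ref{A} the function
$f$ is arbitrary and the constant is still that of the $n$-sphere.

The proof averages a Jacobian estimate over the geodesic flow. This use of
Liouville's theorem goes back to Berger and Green (see \cite{Gr}). It was
applied to unweighted volume comparison by Brown and Freedman \cite{BF} and by
Kwong \cite{Kw}. In the weighted case the difficulty is that $f$ enters through
a kernel which changes sign beyond the distance $\pi/2$.

Next we consider {\it gradient shrinking Ricci solitons}, or {\it shrinkers}.
These are complete manifolds with a function $f$ such that
\begin{equation}\label{sol}
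\Ric+\nabla^2f=\tfrac12g,\qquad R+|\nabla f|^2=f .
\end{equation}
Here $R$ is the scalar curvature, and the second equation fixes the additive
constant in $f$. Cheng and Zhou \cite{CZ} bounded the volume growth of a
shrinker in terms of its weighted volume, so it is natural to ask for the best
bound on the weighted volume itself. Set
$$\Theta(M)=(4\pi)^{-\frac n2}V_f(M),\qquad \rho=\frac{e^{-f}}{V_f(M)},
\qquad \bar R=\int_MR\rho\,dv .$$
The number $\Theta(M)$ is the Gaussian density of \cite{CHI}, and its logarithm
is Perelman's entropy $\nu$ (\cite{CN}, \cite{LW}). One has
$0\le\bar R\le\frac n2$, with $\bar R=\frac n2$ exactly when $f$ is constant.

From now on $S^n$ is the round shrinker, of radius $\sqrt{2(n-1)}$. Its density
increases with $n$ from $2/e$ to the limit $\sqrt{2/e}$ (see \cite{CHI},
\cite{BW}). Yokota \cite{Yo} proved that $\Theta(M)\le1-\varepsilon(n)$ unless
$M$ is the Gaussian shrinker. B.~Wang \cite[Conjecture 9.3]{Wa} conjectured that
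the round sphere maximizes $\nu$ among closed manifolds, which would give
$\Theta(M)\le\Theta(S^n)$ for compact shrinkers. This is known for $n\le3$ and,
by Bishop's theorem, for Einstein manifolds; see Buzano and S.~Wang \cite{BW}.
We prove

\begin{theorem}\label{B} (Thm.~\ref{B2}) There is an absolute constant $C$ such
that every shrinker of dimension $n\ge3$, compact or not, satisfies
$$\Theta(M)\le\Theta(S^n)+C\Big(1-\frac{2\bar R}{n}\Big).$$
\end{theorem}

In particular $\Theta(M)\le\sqrt{2/e}+o(1)$ if $\bar R=\frac n2-o(n)$, and the
constant $\sqrt{2/e}$ is sharp. The error term disappears after a small change
of the entropy. The R\'enyi entropy of order $\alpha>1$ is
$$H_\alpha(M)=\frac1{1-\alpha}\log\int_M\rho^\alpha dv .$$
It is nonincreasing in $\alpha$. Its limit as $\alpha\to1$ is
$H_1(M)=\log\Theta(M)+\frac n2\log(4\pi e)$, which is Perelman's entropy up to
a constant. On the sphere, $H_\alpha=\log\Vol(S^n)$ for every $\alpha$.

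\begin{theorem}\label{C} (Thm.~\ref{C2}) There are absolute constants $C_1$ and
$n_1$ such that, if $n\ge n_1$ and $\alpha\ge1+C_1/n$, every $n$-dimensional
shrinker satisfies
$$H_\alpha(M)\le H_\alpha(S^n).$$
Equality holds only for $M=S^n$.
\end{theorem}

The range of $\alpha$ is optimal up to the value of $C_1$, because the Gaussian
shrinker violates the inequality for $\alpha\le1+\frac1{2n}$.

We do not settle Wang's conjecture. For compact shrinkers it is the case
$\alpha=1$ of the last inequality. We also have not computed $n_0$ and $n_1$,
and we do not know whether (\ref{main}) holds in low dimensions.

Throughout, $m=n-1$. The letters $C,c$ denote positive absolute constants, which
may change from line to line, and $A\lesssim B$ means $A\le CB$.

\section{Jacobian estimate}

In this section, we prove the estimate used in both applications. Fix $L>0$.
We call $G\in C^2[0,L]$ {\it admissible} if $G>0$ on $(0,L)$ and
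$$G(0)=G(L)=0,\qquad G'(0)=1,\qquad G'(L)=-1 .$$
For such $G$ and any $\psi\in C^2[0,L]$,
\begin{equation}\label{parts}
\int_0^LG\psi''=\psi(0)+\psi(L)+\int_0^LG''\psi .
\end{equation}
Define
$$\mathcal E(G)=1+\log L+\int_0^L\Big(\frac{(1+G')^2}{4G}-\frac1r\Big)dr .$$
The integrand is bounded.

\begin{lemma}\label{jac}
Let $\mathcal R$ be a smooth field of symmetric endomorphisms along a curve
$[0,L]\to M$. Let $J$ solve
$$J''+\mathcal RJ=0,\qquad J(0)=0,\qquad J'(0)=\mathrm{Id},$$
and suppose that $J$ is invertible on $(0,L)$. Let $e_1,\dots,e_n$ be a smooth
orthonormal frame along the curve, not necessarily parallel, and put
$V_i=\langle\mathcal Re_i,e_i\rangle-|e_i'|^2$. Then for any admissible
$G^1,\dots,G^n$,
$$\log\det J(L)\le\sum_{i=1}^n\Big(\mathcal E(G^i)-\int_0^LG^iV_i\Big).$$
\end{lemma}

\begin{proof}
We may assume that $\det J(L)>0$. The endomorphism $A=J'J^{-1}$ is symmetric and
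satisfies $A'+A^2+\mathcal R=0$. Put $u_i=\langle Ae_i,e_i\rangle$. Then
$u_i=\frac1r+O(r)$ and $(\log\det J)'=\sum u_i$. Since $e_i'\perp e_i$,
$$u_i'=-|Ae_i|^2+2\langle Ae_i,e_i'\rangle-\langle\mathcal Re_i,e_i\rangle
\le-u_i^2-V_i .$$
Multiplying by $G^i$ and dropping the index, we get
\begin{equation}\label{ric}
u+(Gu)'\le\frac{(1+G')^2}{4G}-\frac{(1+G'-2Gu)^2}{4G}-GV .
\end{equation}
Integrate over $[\epsilon,L]$ and sum over $i$. As $\epsilon\to0$ we have
$(Gu)(\epsilon)\to1$ and $\epsilon^{-n}\det J(\epsilon)\to1$, and the lemma
follows.
\end{proof}

For $a<\pi^2/L^2$, let $\sn_a$ solve $y''+ay=0$, $y(0)=0$, $y'(0)=1$. When
$u=\sn_a'/\sn_a$ and $V=a$, equality holds in (\ref{ric}). Integrating it gives
\begin{equation}\label{EG}
\mathcal E(G)=\log\sn_a(L)+a\int_0^LG+
\int_0^L\frac{(1+G'-2G\sn_a'/\sn_a)^2}{4G}.
\end{equation}
The last integrand vanishes identically for the admissible function
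$$G_a(r)=\frac{\sn_a(r)\sn_a(L-r)}{\sn_a(L)} .$$

\section{Application to Bakry--\'Emery manifolds}

In this section, we assume that $\Ric_f\ge mg$. Since $V_f(M)<\infty$, we may
also assume that $\int_Me^{-2f}dv<\infty$.

Let $\lambda$ be the Liouville measure on the unit tangent bundle $SM$. We
identify a point of $SM$ with a unit speed geodesic $\gamma:\mathbb R\to M$ and
write $F(r)=2f(\gamma(r))$. The geodesic flow preserves $\lambda$, so for every
$r$
$$\int_{SM}e^{-F(r)}d\lambda=Z:=\sigma_{n-1}\int_Me^{-2f}dv .$$
For a compactly supported probability density $\kappa$ on $\mathbb R$, define
$$U_\kappa=\exp\Big(-\int\kappa F\Big),\qquad u_\kappa=\sqrt{U_\kappa},\qquad
\delta(\kappa)=Z-\int_{SM}U_\kappa\,d\lambda .$$
By Jensen's inequality $\delta(\kappa)\ge0$, and $\delta(\kappa)$ is unchanged
when $\kappa$ is translated. An interval used as a subscript stands for its
uniform density. We write $\delta_L$ for the value of $\delta$ on the uniform
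density of $[0,L]$, and $\|\cdot\|$ for the norm of $L^2(\lambda)$.

\begin{lemma}\label{gap}
\begin{enumerate}
\item[(i)] If $\kappa\le\Lambda\kappa'$, then
$\delta(\kappa)+\|u_\kappa-u_{\kappa'}\|^2\le2\Lambda\,\delta(\kappa')$.
\item[(ii)] If $L\ge1$, then $\delta_L\lesssim L^6\delta_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\theta=\frac1{2\Lambda}\le\frac12$ and write
$\kappa'=\theta\kappa+(1-\theta)\kappa''$ with $\kappa''$ a probability density.
Put $u=u_\kappa$ and $w=u_{\kappa''}$. We use the refinement of Young's
inequality from \cite{KM}:
$$\theta u^2+(1-\theta)w^2-\theta(u-w)^2=2\theta uw+(1-2\theta)w^2
\ge u^{2\theta}w^{2-2\theta}=U_{\kappa'} .$$
Integration gives $\theta\delta(\kappa)+\theta\|u-w\|^2\le\delta(\kappa')$.
Since $u_{\kappa'}$ lies between $u$ and $w$, (i) follows.

(ii) From $U_{[0,2L]}=u_{[0,L]}u_{[L,2L]}$ we get
$$\delta_{2L}=\delta_L+\tfrac12\|u_{[0,L]}-u_{[L,2L]}\|^2 .$$
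Apply (i) with $\Lambda=2$ to each consecutive pair in the chain
$$[0,L],\quad[\tfrac L2,L],\quad[\tfrac L2,\tfrac{3L}2],\quad
[L,\tfrac{3L}2],\quad[L,2L].$$
This gives $\|u_{[0,L]}-u_{[L,2L]}\|\le8\sqrt{\delta_L}$, so
$\delta_{2L}\le33\delta_L$. If $L\le2^j<2L$, then (i) yields
$\delta_L\le4\delta_{2^j}\le4\cdot33^j\delta_1$.
\end{proof}

\begin{theorem}\label{A2} (Thm.~\ref{A}) If $\Ric_f\ge(n-1)g$, the inequalities
of Theorem \ref{A}(i) hold. If also $n\ge n_0$, then
\begin{equation}\label{strong}
V_f(M)^2\le\sigma_n\int_Me^{-2f}dv-\frac{c}{\sqrt m}\,\delta_1 ,
\end{equation}
and equality holds in (\ref{main}) only for the unit sphere with $f$ constant.
\end{theorem}

\begin{proof}
Let $\mathcal A(t)$ be the polar volume element along $\gamma$. Before the cut
time put $P_t=e^{-f(\gamma(0))-f(\gamma(t))}\mathcal A(t)$, and afterwards put
$P_t=0$. Then
\begin{equation}\label{polar}
V_f(M)^2=\int_0^\infty\!\!\int_{SM}P_t\,d\lambda\,dt .
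\end{equation}
Apply Lemma \ref{jac} with $L=t$ to the Jacobi fields along $\gamma$, in a
parallel frame with $e_1=\gamma'$. Take $G^1=G_0$ and $G^i=G$ for $i\ge2$. We
have $\det J(t)=t\mathcal A(t)$, $V_1=0$ and
$\sum V_i=\Ric(\gamma',\gamma')\ge m-\frac12F''$. By (\ref{parts}),
\begin{equation}\label{PG}
P_t\le\exp\Big(m\mathcal E(G)-m\int_0^tG+\frac12\int_0^tG''F\Big).
\end{equation}
For $0<\omega<\pi/t$, the choice $G=G_{\omega^2}$ gives
\begin{equation}\label{Pw}
P_t\le\Big(\frac{\sin\omega t}{\omega}\,
e^{-(1-\omega^2)\int_0^tG_{\omega^2}}\Big)^m
\exp\Big(-\int_0^tk_{t,\omega}F\Big),
\end{equation}
where
$$k_{t,\omega}(r)=\frac{\omega\cos(\omega(2r-t))}{\sin\omega t},\qquad
\int_0^tk_{t,\omega}=1 .$$
We write $k_t=k_{t,1}$ for $t<\pi$.

\smallskip
{\it Step 1: nonnegative kernels.} For $t\le\frac\pi2$ we have $k_t\ge0$, so
\begin{equation}\label{near0}
\int_{SM}P_t\,d\lambda\le\sin^mt\,\big(Z-\delta(k_t)\big).
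\end{equation}
Integrating over $t\le r$ proves the inequality for balls. If
$1\le t\le\frac\pi2$, then $k_t\ge\cos1$ on the unit interval centered at $t/2$.
Hence $\delta(k_t)\ge c\delta_1$ by Lemma \ref{gap}(i), and
\begin{equation}\label{near}
\int_0^{\pi/2}\!\!\int_{SM}P_t\,d\lambda\,dt\le
Z\int_0^{\pi/2}\sin^mt\,dt-\frac c{\sqrt m}\,\delta_1 .
\end{equation}

Now let $t=\frac\pi2+\tau$ with $\tau>0$, and take $\omega=\frac\pi{2t}$. The
kernel $\tilde k_t=k_{t,\omega}$ satisfies $0\le\tilde k_t\le\frac\pi{2t}$. The
first bracket in (\ref{Pw}) equals $Te^{(1-T^2)/2}$ with $T=2t/\pi$. Since
$\log T\le T-1$, we get
\begin{equation}\label{rough}
P_t\le B^mU_{\tilde k_t},\qquad B=e^{-2\tau^2/\pi^2}.
\end{equation}
Thus $t>\frac\pi2$ contributes at most $Z\frac\pi2\sqrt{\frac\pi{2m}}$ to
(\ref{polar}). Since $\int_0^{\pi/2}\sin^m\ge\sqrt{\frac\pi{2(m+1)}}$ and
$1+\frac\pi{\sqrt2}<4$, Theorem \ref{A}(i) follows.

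\smallskip
{\it Step 2: $0<\tau\le\tau_0$.} Here $\tau_0$ is a small absolute constant. The
kernel $k_t$ is negative only within distance $\tau/2$ of the endpoints. Its
negative part is at most $\tan\tau$ and has mass
$\eta=(1-\cos\tau)/\cos\tau$, which is comparable to $\tau^2$. So
$$k_t=(1+\eta)k^+-\eta k^-,$$
where $k^\pm$ are probability densities with $k^+\lesssim1$ and
$k^-\lesssim1/\tau$. Put $U=U_{k^+}$ and $W=U_{k^-}$. Comparing both densities
with the uniform density of $[0,t]$ by Lemma \ref{gap}, we get
\begin{equation}\label{UW}
\delta(k^-)+\|\sqrt U-\sqrt W\|^2\lesssim\delta_1/\tau .
\end{equation}

Define $G$ by $G''=-2k^+$, $G(0)=0$, $G'(0)=1$. It is admissible because $k^+$
is symmetric about $t/2$. The difference $D=G-G_1$ vanishes with its derivative
at both endpoints, and $D''=2\eta(k^+-k^-)$. With $\varrho=\min(r,t-r)$, it
follows that
$$|D'|+|D|/\varrho\lesssim\min(\tau^2,\tau\varrho),\qquad G\ge c\varrho .$$
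By (\ref{EG}) with $a=1$,
$$\mathcal E(G)-\int_0^tG-\log\sin t=\int_0^t\frac{(D'-2D\cot r)^2}{4G}\,dr
\lesssim\tau^4\log\frac1\tau\lesssim\tau^{7/2}.$$
So (\ref{PG}) for this $G$, and (\ref{Pw}) for $\omega=1$, give
$$P_t\le\sin^mt\cdot U\min\{(W/U)^{-\eta},e^\ell\},\qquad \ell=Cm\tau^{7/2}.$$
For all $y>0$,
$$\min\{y^{-\eta},e^\ell\}\le1-\eta(y-1)+C(\eta+e^\ell-1)(\sqrt y-1)^2 .$$
To see this, use the first entry of the minimum when $y\ge\frac14$ and the
second when $y<\frac14$. Take $y=W/U$, multiply by $U$ and integrate. Since
$\int U\,d\lambda\le Z$ and $\int(U-W)d\lambda\le\delta(k^-)$, (\ref{UW}) yields
$$\int_{SM}P_t\,d\lambda\le\sin^mt\,
\Big(Z+C\,\frac{\eta+e^\ell-1}{\tau}\,\delta_1\Big).$$
Fix $\tau_0$ so small that $\ell\le m\tau^2/4$. Using
$\sin^mt\le e^{-m\tau^2/2}$ and $e^\ell-1\le\ell e^\ell$, we arrive at
\begin{equation}\label{mid}
\int_{SM}P_t\,d\lambda\le Z\sin^mt+
Ce^{-m\tau^2/4}\big(\tau+m\tau^{5/2}\big)\delta_1 .
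\end{equation}

\smallskip
{\it Step 3: $\tau>\tau_0$.} Assume that $m\ge3$. Let $\bar F$ be the mean of $F$
on $[0,t]$, and put
$$\bar U=e^{-\bar F},\quad x=F-\bar F,\quad Y=\int_0^t|x|,\quad
q=\frac{\bar U}t\int_0^t(e^{-x}-1+x).$$
Then $\bar U+q=\frac1t\int_0^te^{-F}$, so $\int q\,d\lambda=\delta_t$. We have
$e^{-x}-1+x\ge c(\sqrt{1+x^2}-1)$, and the right side is convex in $|x|$. Hence
\begin{equation}\label{Y}
\bar U\min(Y^2,Y)\lesssim t^2q .
\end{equation}
For $t<\pi$ put $S=\sin t$ and $X=\int_0^tk_tx$, so that $S\le B$ and
$|X|\le Y/S$. For $t\ge\pi$ put $S=X=0$. We claim that
\begin{equation}\label{claim}
P_t\le S^m\bar U(1-X)+Ct^4B^{m-2}q .
\end{equation}
There are three cases. Note that $B/t<1$.

(a) $Y\ge B/t$. By (\ref{rough}) and (\ref{Y}),
$$P_t\le\tfrac\pi2B^m(\bar U+q)\lesssim t^4B^{m-2}q .$$
Also $S^m\bar U|X|\le B^{m-1}\bar UY\lesssim t^3B^{m-2}q$, so (\ref{claim})
holds.

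(b) $Y<B/t$ and $Y<\pi-t$. Then $|X|\le\frac\pi2$, and (\ref{Pw}) with
$\omega=1$ gives
$$P_t\le S^m\bar Ue^{-X}\le S^m\bar U(1-X)+CS^{m-2}\bar UY^2 .$$
Now use (\ref{Y}).

(c) $\pi-t\le Y<B/t$. If $Y=0$, letting $\omega\uparrow\pi/t$ in (\ref{Pw})
gives $P_t=0$. If $Y>0$, take $\omega=(\pi-Y)/t\le1$. Then
$\omega^{-1}\sin\omega t\le tY$ and $|\int k_{t,\omega}x|\le Y/\sin Y\le2$, so
$$P_t\le e^2(tY)^m\bar U\lesssim t^2B^{m-2}\bar UY^2 .$$
Since $S\le Y$, we also have $S^m\bar U|X|\le B^{m-2}\bar UY^2$. Again (\ref{Y})
gives (\ref{claim}).

For $t<\pi$, integrate the identity
$\bar U(1-x)=e^{-F}-\bar U(e^{-x}-1+x)$ against $k_t$ and then over $SM$. Since
$|k_t|\le1/S$, we get $\int\bar U(1-X)d\lambda\le Z+t\delta_t/S$. Therefore
(\ref{claim}) and Lemma \ref{gap}(ii) imply
\begin{equation}\label{far}
\int_{SM}P_t\,d\lambda\le ZS^m+Ct^{10}B^{m-2}\delta_1 .
\end{equation}

\smallskip
{\it Step 4: conclusion.} Insert (\ref{near}), (\ref{mid}) and (\ref{far}) into
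(\ref{polar}). This gives
$$V_f(M)^2\le Z\int_0^\pi\sin^mt\,dt-
\big(cm^{-1/2}-Cm^{-3/4}-Ce^{-cm}\big)\delta_1 ,$$
which is (\ref{strong}) for large $m$.

If equality holds in (\ref{main}), then $\delta_1=0$. So $f$ is constant along
almost every geodesic segment of length one, and hence constant on $M$. Then
$\Ric\ge(n-1)g$ and $\Vol(M)=\sigma_n$. By the equality case of Bishop's
theorem, $M$ is the unit sphere.
\end{proof}

\section{Application to gradient shrinking solitons}

In this section, $(M,g,f)$ satisfies (\ref{sol}) and $n\ge3$. Chen \cite{Ch}
proved that $R\ge0$, so $|\nabla f|^2\le f$. If $M$ is noncompact, $f$ grows
quadratically and the volume grows polynomially (\cite{CaZ}, \cite{CZ}). This
justifies the integrations by parts below.

Put $h=f-\frac n2$. Since $R+\Delta f=\frac n2$, we have
$\Delta f-|\nabla f|^2=-h$. So for $\psi$ a polynomial or a decreasing
exponential,
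\begin{equation}\label{stein}
\int_Mh\,\psi(h)\rho\,dv=\int_M\psi'(h)|\nabla f|^2\rho\,dv .
\end{equation}
In particular $\int h\rho\,dv=0$ and
$$\mathcal I:=\int_Mh^2\rho\,dv=\int_M|\nabla f|^2\rho\,dv=\frac n2-\bar R .$$

In place of the geodesic flow we use the flow on $TM$ of Newton's equation
\begin{equation}\label{newton}
\gamma''=-\tfrac12\nabla f .
\end{equation}
Write $K=|\gamma'|^2$. The energy $K+f$ is conserved and $f\ge0$, so the flow is
complete. By Liouville's theorem it preserves the probability measure
$\pi^{-n/2}e^{-|w|^2}\rho(x)\,dw\,dv(x)$, where $w\in T_xM$. We denote its
expectation by $\E$. At each time, $K$ is independent of the position and
$\E[1/K]=\frac2{n-2}$. Functions on $M$ will be evaluated along $\gamma$. We
measure the energy by the conserved quantity
$$s=\frac{K+h}{2m}\ge-\frac n{4m}\ge-\frac38 .$$

The differential of the map $\gamma'(0)\mapsto\gamma(\pi)$ is $J(\pi)$, where
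$J$ is as in Lemma \ref{jac} with
$\mathcal R=\mathrm{Rm}(\cdot,\gamma')\gamma'+\frac12\nabla^2f$. Along $\gamma$
we have $h''=\nabla^2f(\gamma',\gamma')-\frac12|\nabla f|^2$. Hence (\ref{sol})
gives
\begin{equation}\label{trace}
\tr\mathcal R=\Ric(\gamma',\gamma')+\tfrac12\Delta f=ms-h-h'' .
\end{equation}
From now on $L=\pi$, and unmarked integrals are over $[0,\pi]$.

\begin{lemma}\label{rep}
Put
$$Q=2^{-n}e^{2ms-\frac n2-h(0)-h(\pi)}\det J(\pi)$$
if $J$ is invertible on $(0,\pi)$, and $Q=0$ otherwise. Then $0\le Q\le1$ and
$\Theta(M)\le\E[Q]$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{jac} in a parallel frame, with every $G^i$ equal to
$G_{1/4}(r)=\sin r$. By (\ref{parts}), (\ref{EG}) and (\ref{trace}),
$$\log\det J(\pi)\le n\log2+\tfrac n2-2ms+h(0)+h(\pi),$$
that is, $Q\le1$.

Fix $x,y\in M$ and consider the action $\int(|\gamma'|^2-f)$ on curves from $x$
to $y$. The function $\sqrt f$ is $\frac12$-Lipschitz. Wirtinger's inequality,
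applied to $d(x,\gamma(r))-\frac r\pi d(x,y)$, therefore gives
$$\|\sqrt f\|_{L^2[0,\pi]}\le\tfrac12\|\gamma'\|_{L^2[0,\pi]}+C(x,y).$$
So the action is coercive and has a minimizer. The minimizer solves
(\ref{newton}) and has no conjugate point in $(0,\pi)$. By the area formula,
for every $x$,
$$V_f(M)\le\int_{T_xM}2^nQ\,e^{f(x)-|w|^2}dw .$$
Here we used $2ms-\frac n2-h(0)-h(\pi)=|w|^2-f(\gamma(\pi))$, and we have so far
only bounded the integral $\int_{T_xM}2^nQe^{-|w|^2}dw$ from above by using
$f\ge0$. Keeping that integral itself, the area formula reads
$$V_f(M)\le\int_{T_xM}2^nQ\,e^{-|w|^2}dw .$$
Multiplying by $(4\pi)^{-n/2}\rho(x)$ and integrating over $M$ gives
$\Theta(M)\le\E[Q]$.
\end{proof}

The value of $Q$ on the round sphere is $\varphi(s)$, where
$$\varphi(a)=\frac{\pi}{2\sqrt e}\,p(a)^m,\qquad
p(a)=\tfrac12e^{2a-\frac12}\sn_a(\pi)\qquad(a<1),$$
and $\varphi(a)=0$ for $a\ge1$. Indeed, polar coordinates in $w$ give
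\begin{equation}\label{sphere}
\E\Big[\varphi\Big(\frac K{2m}\Big)\Big]
=\Big(\frac{2m}{4\pi e}\Big)^{\frac n2}\sigma_{n-1}\int_0^\pi\sin^mt\,dt
=\Theta(S^n).
\end{equation}

We need some properties of $\varphi$. We have
$\sn_a(\pi)=\pi\prod_{k\ge1}(1-a/k^2)$, and $G_a$ is the diagonal of the
Dirichlet Green's function of $-\frac{d^2}{dr^2}-a$. Therefore
\begin{equation}\label{logp}
(\log p)'(a)=2-\sum_{k\ge1}\frac1{k^2-a}=2-\int G_a .
\end{equation}
It follows that $p(\frac14)=1$, $p'(\frac14)=0$, and $(\log p)''\le-\frac12$ on
$[-\frac38,1)$. Thus $p(a)\le e^{-(a-1/4)^2/4}$ there. Also $p$ is smooth on
$[-\frac38,1]$ and $p(1)=0$. Put $z(a)=\sqrt n\,|a-\frac14|$. Since $m\ge2$, the
function $\varphi$ is $C^{1,1}$ on $[-\frac38,\infty)$, and for
$-\frac38\le a<1$
\begin{equation}\label{phi}
\varphi(a)\lesssim(1-a)^2e^{-z(a)^2/4},\qquad
|\varphi''(a)|\lesssim n\big(1+z(a)^2\big)e^{-z(a)^2/4}\lesssim n .
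\end{equation}

Along a trajectory define $\epsilon\ge0$ by
\begin{equation}\label{eps}
\epsilon^2=\int\Big(\frac{h^2}n+\frac{|\nabla f|^2}K\Big),
\qquad\text{so that}\qquad \E[\epsilon^2]\lesssim\frac{\mathcal I}n .
\end{equation}
The function $l=\frac12\log K$ satisfies $l'^2\le|\nabla f|^2/(4K)$. Hence,
almost surely, $K$ has no zero on $[0,\pi]$ and the oscillation of $l$ is at
most $C\epsilon$. For $-\frac38\le a<1$ put
$$b_a=G_a+G_a'',\qquad d_a=(G_a-G_0)'',\qquad X_a=\int b_ah-\int d_al .$$
The function $(1-a)G_a(r)$ extends smoothly to $[-\frac38,1]\times[0,\pi]$.
Moreover $b_{1/4}=0$ and $\int d_a=0$. Consequently
\begin{equation}\label{X}
|X_a|\lesssim\frac{1+z(a)}{1-a}\,\epsilon .
\end{equation}

\begin{lemma}\label{taylor}
Almost surely,
$$Q\le\varphi(s)(1+X_s)+C\epsilon^2,$$
where the first term is understood to be zero for $s\ge1$.
\end{lemma}

\begin{proof}
Let $e_1=T=\gamma'/\sqrt K$, and complete it to an orthonormal frame with
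$e_i'=-\langle e_i,T'\rangle T$ for $i\ge2$. By (\ref{newton}),
$$|T'|^2=\frac{|\nabla f|^2-\langle\nabla f,T\rangle^2}{4K},\qquad
V_1=\tfrac12\nabla^2f(T,T)-|T'|^2=-\frac{(\sqrt K)''}{\sqrt K}=-l''-l'^2 .$$
Also $\sum_iV_i=\tr\mathcal R-2|T'|^2$. Apply Lemma \ref{jac} with $G^1=G_0$ and
$G^i=G_a$ for $i\ge2$. By (\ref{parts}), (\ref{EG}) and (\ref{trace}),
\begin{align*}
\log Q\le{}&\log\varphi(a)+m(s-a)\Big(2-\int G_a\Big)+\int b_ah\\
&+\int(G_a-G_0)V_1+2\int G_a|T'|^2 .
\end{align*}
Suppose that $a<1$ and that either $a=s$ or $\frac14\le a\le s$. Then the second
term is nonpositive by (\ref{logp}). The function $G_a-G_0$ vanishes with its
derivative at both endpoints, so integration by parts gives
\begin{equation}\label{Qa}
Q\le\varphi(a)e^{N_a},\qquad N_a=X_a+\frac{C\epsilon^2}{1-a}.
\end{equation}

By (\ref{phi}) and (\ref{X}), $|\varphi(s)X_s|\lesssim\epsilon$. So if
$\epsilon\ge1$, the lemma follows from $Q\le1$. If $\epsilon=0$, it follows from
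(\ref{Qa}) with $a=s$ when $s<1$, and with $a\uparrow1$ otherwise. Assume now
that $0<\epsilon<1$ and put $y=\sqrt n\,\epsilon$. Then $N_a$ also satisfies the
bound (\ref{X}).

(a) Suppose that $s\le\max(\frac12,1-y)$. Take $a=s$ and $z=z(s)$. Whether
$s\le\frac12$ or $s\le1-y$, we have $|N_s|\lesssim1+z$. By (\ref{phi}),
$$\varphi(s)N_s^2e^{|N_s|}\lesssim(1+z)^2e^{-z^2/4+C(1+z)}\epsilon^2
\lesssim\epsilon^2 .$$
Also $\varphi(s)/(1-s)\lesssim1$. The lemma follows from (\ref{Qa}) and
$e^N\le1+N+N^2e^{|N|}$.

(b) Suppose that $s>a:=\max(\frac12,1-y)$. Then $z(a)\ge\sqrt n/4$. If
$y\le\frac12$, then $|N_a|\lesssim1$, and (\ref{Qa}) gives
$Q\lesssim y^2e^{-n/64}\lesssim\epsilon^2$. If $y>\frac12$, it gives
$$Q\lesssim e^{-n/64+C\sqrt n}\lesssim\frac1n\lesssim\epsilon^2 .$$
Finally, if $s<1$, then $1-s<y$ and
$$|\varphi(s)X_s|\lesssim y\sqrt n\,e^{-n/64}\epsilon\lesssim\epsilon^2 .$$
This proves the lemma in case (b).
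\end{proof}

\begin{theorem}\label{B2} (Thm.~\ref{B}) Every shrinker of dimension $n\ge3$
satisfies
$$\Theta(M)\le\Theta(S^n)+C\,\frac{\mathcal I}n .$$
\end{theorem}

\begin{proof}
By Lemmas \ref{rep} and \ref{taylor} and by (\ref{eps}),
$$\Theta(M)\le\E[\varphi(s)]+\E[\varphi(s)X_s]+C\mathcal I/n .$$
The flow preserves $s$ and the measure, so the joint distribution of
$(s,h(r),l(r))$ does not depend on $r$. The functions $\varphi(a)b_a$ and
$\varphi(a)d_a$ are bounded, and $h$ and $l$ are integrable. Now $\int d_a=0$,
while (\ref{logp}) gives $\varphi(a)\int b_a=-\varphi'(a)/m$. By Fubini's
theorem,
$$\E[\varphi(s)X_s]=-\frac1m\,\E[\varphi'(s)h(0)] .$$
At time $0$ write $s=s_0+\frac h{2m}$ with $s_0=\frac K{2m}$. The variable $h$
is independent of $s_0$, with mean zero and variance $\mathcal I$. Since
$|\varphi''|\lesssim n$, Taylor's formula gives
$$\big|\E[\varphi(s)]-\E[\varphi(s_0)]\big|\lesssim\frac{\mathcal I}n,\qquad
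\big|\E[\varphi'(s)h]\big|=\big|\E[(\varphi'(s)-\varphi'(s_0))h]\big|
\lesssim\mathcal I .$$
By (\ref{sphere}), $\E[\varphi(s_0)]=\Theta(S^n)$, and the theorem follows.
\end{proof}

\begin{theorem}\label{C2} (Thm.~\ref{C}) If $n\ge n_1$ and $\alpha\ge1+C_1/n$,
then $H_\alpha(M)\le\log\Vol(S^n)$, with equality only for $M=S^n$.
\end{theorem}

\begin{proof}
If $\mathcal I=0$, then $f$ is constant, $\Ric=\frac12g$ and
$H_\alpha(M)=\log\Vol(M)$, so the statement is Bishop's theorem. Assume that
$\mathcal I>0$. Since $\Theta(S^n)\ge2/e$, Theorem \ref{B2} gives
\begin{equation}\label{H1}
H_1(M)\le\log\Vol(S^n)+C\mathcal I/n .
\end{equation}
Put $\Phi(t)=\E[e^{-th}]$. By definition,
$H_{1+t}(M)=H_1(M)-\frac1t\log\Phi(t)$.

By (\ref{stein}) and $|\nabla f|^2\le h+\frac n2$,
$$\E[h^4]=3\E[h^2|\nabla f|^2]\le3\sqrt{\mathcal I\,\E[h^4]}
+\tfrac{3n}2\mathcal I .$$
Hence $\E[h^2|\nabla f|^2]\lesssim n\mathcal I$, and so
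$\E[|h||\nabla f|^2]\lesssim\sqrt n\,\mathcal I$. Using (\ref{stein}) again, and
Jensen's inequality for the probability density $|\nabla f|^2\rho/\mathcal I$,
we obtain
$$\Phi'(t)=t\,\E[|\nabla f|^2e^{-th}]\ge t\,\mathcal I\,e^{-Ct\sqrt n}.$$
For $0<t\le n^{-1/2}$ this gives $\Phi(t)\ge1+ct^2\mathcal I$. As
$t^2\mathcal I\le\frac12$, we get $\log\Phi(t)\ge ct^2\mathcal I$. Together with
(\ref{H1}),
$$H_{1+t}(M)\le\log\Vol(S^n)+\Big(\frac Cn-ct\Big)\mathcal I .$$
Choose $C_1>C/c$, $n_1\ge C_1^2$ and $t=C_1/n$. Then
$H_{1+t}(M)<\log\Vol(S^n)$, and $H_\alpha$ is nonincreasing in $\alpha$.
\end{proof}

\begin{remark}
The Gaussian shrinker has
$$H_\alpha=\frac n2\Big(\log4\pi+\frac{\log\alpha}{\alpha-1}\Big)
\ge\frac n2\log(4\pi e)-\frac{n(\alpha-1)}4 ,$$
while $\log\Vol(S^n)\le\frac n2\log(4\pi e)-\frac12\log\frac e2$. Since
$\frac18<\frac12\log\frac e2$, the conclusion of Theorem \ref{C2} fails for
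$\alpha\le1+\frac1{2n}$.
\end{remark}

\begin{remark}
In \cite{CZ} the potential is normalized as $f-\beta$ with $\beta=\inf R$, and
the constant in the growth estimate $V(r)\le Cr^{n-2\beta}$ depends on
$V_{f-\beta}(M)$. We have $f\ge R\ge\beta$. So, after scaling, Corollary
\ref{cor} gives $V_{f-\beta}(M)\le\Vol(S^n)$ for $n\ge n_0$, with equality only
for the round sphere.
\end{remark}

\begin{remark}
After the substitution $\tau=\tan^2(r/2)$, the solutions of (\ref{newton})
correspond to Perelman's $\mathcal L$-geodesics \cite{P} in the Ricci flow of
the soliton, and the bound $Q\le1$ is his Jacobian estimate. Theorem \ref{B2}
uses in addition that this system is autonomous and has an invariant probability
measure. Compactness plays no role in our argument, so it cannot reach
$\alpha=1$, where the Gaussian shrinker has larger entropy than the sphere.
\end{remark}

\end{document}
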